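\documentclass{llncs}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathrm{E}}

\title{Quantum Counting without Global Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Quantum counting estimates the number $t$ of solutions among $N$ candidates to within $O(\sqrt{tN}/P+N/P^2)$ using $P$ queries. The number of queries is optimal, but each one is followed by a diffusion over the whole domain. We first replace this diffusion by local scattering operations. We then determine, up to constant factors, the number of moves needed to count on a grid of any fixed dimension $d\ge2$. Our main result achieves the accuracy of quantum counting with $O(P)$ queries and only $O(P)$ other gates, instead of $\Theta(P\log N)$, whenever $t$ and $N/P^2$ are at most $N^{1-\Omega(1)}$. For two parties with shared randomness, the same method counts with $O(P)$ qubits of communication for every~$t$. It also shows that the quantum communication complexity of Gap-Hamming is $\Theta(\sqrt N)$.
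\end{abstract}

\section{Introduction}

Many quantum algorithms rest on a few black-box primitives, whose cost is usually measured in queries. A computer must also pay for what happens between the queries: gates in a circuit, motion through a memory, or messages between the holders of the data.

Two such primitives are Grover's search~\cite{Grover97} and the algorithm {\bf Count} of Brassard, H{\o}yer and Tapp~\cite{BHT98,BHMT02}. If a Boolean function takes value~1 on $t$ out of $N$ points, then {\bf Count} estimates $t$ to within $2\pi\sqrt{tN}/P+\pi^2N/P^2$ with $P$ queries. Nayak and Wu~\cite{NW99} proved this optimal up to a constant factor for $t\le N/2$. Later algorithms dispense with the Fourier transform~\cite{AR20,GGZW21}, but still follow every query by a reflection about the uniform superposition. For searching, this overhead can be avoided~\cite{AA05,Brianski21}. Counting is more delicate, because the quantity that is measured must depend on the number of solutions and not on their positions. Section~\ref{sec:junction} gives a local process whose phase has exactly this property.

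Section~\ref{sec:grid} concerns a robot that moves on a $d$-dimensional grid. Here {\bf Count} takes about $N^{1/d}$ moves per query, and so does counting based on the spectral gap of a walk~\cite{LN22}. The cost of searching is known from the work of Aaronson and Ambainis~\cite{AA05}, Tulsi~\cite{Tulsi08} and Li~\cite{Li26}. We show that counting at most $T$ solutions with precision $\Delta$ takes $\Theta(\sqrt{NT}\,\Delta^{1/d-1})$ moves if $d\ge3$, and a further factor $\sqrt{\log(2N/T)}$ if $d=2$. The algorithm is optimal in queries and in moves at the same time.

Section~\ref{sec:gates}, which can be read directly after Section~\ref{sec:junction}, contains our main result. We keep the accuracy and the number of queries of {\bf Count}, up to constant factors, and reduce the number of gates from $\Theta(P\log N)$ to
\[O\!\left(P\,\frac{\log N}{\log(2N/t^*)}\right),\qquad t^*=\max(t,N/P^2).\]
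The total cost is thus optimal when $t^*\le N^{1-\Omega(1)}$. For searching, the number of gates was reduced by Grover~\cite{Grover02} and by Arunachalam and de~Wolf~\cite{AW17}, and Bria\'nski et al.~\cite{Brianski21} reached $O(\sqrt N)$ gates for a unique solution. We know of no earlier saving of this kind for counting.

The same circuit removes the logarithmic overhead~\cite{BCW98} from two-party approximate counting. This had been done for disjointness~\cite{AA05} and for total symmetric predicates~\cite{CCHMPW,Suruga23}. For the Gap-Hamming problem, the best upper bound we know of was $O(\sqrt N\log N)$ qubits~\cite{BC09} (see also~\cite{GP26}). We obtain the optimal $O(\sqrt N)$.

We use standard facts about quantum circuits without comment. Logarithms are in base~2, and our constants, which are large, are not optimized.

\section{Quantum Junctions}\label{sec:junction}

Let $F:X\rightarrow\{0,1\}$ be a black box, where $N=|X|\ge2$ is a power of~2. A query maps $\ket x\ket b$ to $\ket x\ket{b\oplus F(x)}$. Write $t=|F^{-1}(1)|$ and $a=t/N$. For $C\subseteq X$, let $t_C$ be the number of solutions in~$C$, let $a_C=t_C/|C|$, and let $\ket C$ be the uniform superposition over~$C$.

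It helps to think of an electrical circuit. If identical loads are attached to all the solutions and joined by perfect wires, then the total current reveals their number, wherever they are. The connection between networks and quantum walks is developed in~\cite{Belovs13}, and the operation below is the scattering junction of wave digital filters~\cite{Fettweis86}. Closest to our use of it are the error-free reflections obtained from electric flows in~\cite{ARZ26,CAG26}.

A \emph{port} is a vector $\ket e$ of an orthonormal family, together with an \emph{admittance} $y_e>0$. It \emph{carries} voltage $V$ and current $I$ if its amplitude is $\sqrt{y_e}\,V+I/\sqrt{y_e}$. A \emph{junction} is a set of ports. To \emph{fire} it is to apply $2\ket s\bra s-\mathbf I$ on their span and the identity elsewhere, where $\ket s$ is the unit vector proportional to $\sum_e\sqrt{y_e}\,\ket e$.

\begin{lemma}\label{lm:fire}
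If the ports of a junction carry a common voltage, and currents that sum to zero, then firing it preserves the voltage and reverses the currents.
\end{lemma}

\begin{proof}
The vector $\sum_e\sqrt{y_e}\,V\ket e$ is parallel to $\ket s$, and $\sum_e(I_e/\sqrt{y_e})\ket e$ is orthogonal to it.
\qed
\end{proof}

Fix a nonempty $C\subseteq X$ and numbers $q,\eta>0$. Give each $x\in C$ a junction made of a \emph{terminal} of admittance~1, a \emph{load} of admittance~$q$, and some \emph{wires}. These junctions are disjoint. Let $\mathbf O$ multiply the load of $x$ by $(q+\imath\eta)/(q-\imath\eta)$ if $F(x)=1$, and fix all other ports. It costs two queries. Put
\[V=\frac1{\sqrt{|C|}\,(1-\imath\eta a_C)}.\]
Let $\ket\Psi$ be the uniform superposition of the terminals. Let $\ket{v_Q}$ be the vector supported on the loads in which the load of $x$ carries voltage $V$ and current $\imath\eta VF(x)$. We say that a wire carries the real \emph{flow} $f$ if it carries voltage $V$ and current $-\imath\eta Vf$. The squared norm of $\ket{v_Q}$, and the squared modulus of the amplitude of such a wire of admittance~$y$, are respectively
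\begin{equation}\label{eq:norms}
\frac{q+\eta^2a_C/q}{1+\eta^2a_C^2}\qquad\text{and}\qquad
\frac{y+\eta^2f^2/y}{|C|\,(1+\eta^2a_C^2)}.
\end{equation}

\begin{lemma}\label{lm:phase}
Let $\ket v$ be supported on the wires, and suppose that the wires at each $x\in C$ carry flows that sum to $F(x)-a_C$. Firing all these junctions and then applying $\mathbf O$ maps
\[\ket\Psi+\ket{v_Q}+\ket v\;\longmapsto\;
e^{2\imath\arctan(\eta a_C)}\ket\Psi+\ket{v_Q}+\ket{v'},\]
where $\ket{v'}$ is obtained from $\ket v$ by reversing these flows.
\end{lemma}

\begin{proof}
Each terminal has amplitude $V(1-\imath\eta a_C)$, so it carries voltage $V$ and current $-\imath\eta Va_C$. The currents at $x$ sum to zero, and Lemma~\ref{lm:fire} applies. The amplitude of the terminal becomes $V(1+\imath\eta a_C)$. That of the load becomes $V(q-\imath\eta F(x))/\sqrt q$, and $\mathbf O$ restores it.
\qed
\end{proof}

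The vectors $\ket{v_Q}$ and $\ket v$ depend on $F$ and are never prepared. They occur only in the analysis.

We read phases with the \emph{Hadamard test}. Measuring the first qubit of $(\ket0\ket\Psi+\ket1\ket{\Psi'})/\sqrt2$ in a suitable basis gives a sign whose mean is the real part, or the imaginary part, of $\langle\Psi|\Psi'\rangle$. An error $\varepsilon$ in the state changes this mean by at most $2\varepsilon$.

As in~\cite{AR20,GGZW21}, we count by shrinking an interval $[t^-,t^+]$ that contains~$t$. Let $w$ be its width and $\bar t$ its midpoint. A \emph{comparison} answers ``low'' or ``high''. It errs if it answers ``low'' when $t\ge\bar t+w/4$, or ``high'' when $t\le\bar t-w/4$. To \emph{shrink} the interval is to discard its top quarter after ``low'', and its bottom quarter after ``high''. Unless the comparison errs, $t$ stays in the interval. The majority of $O(\log(1/\varepsilon))$ runs reduces an error probability of $1/3$ to~$\varepsilon$.

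\section{Spatial Counting}\label{sec:grid}

Let $X=\{0,\dots,L-1\}^d$, where $L$ is a power of~2 and $d\ge2$ is fixed. Constants in this section may depend on~$d$. As in~\cite{AA05}, a robot has a position in $X$, initially the origin, and an unrestricted workspace. It queries $F$ at its position. A \emph{move} is a unitary, independent of~$F$, whose block from position $x$ to position $x'$ vanishes unless $x$ and $x'$ are equal or adjacent. \emph{Local} unitaries $\sum_x\ket x\bra x\otimes\mathbf U_x$, standard measurements and classical control are free.

\medskip\noindent
{\bf Spatial Counting Problem}: Given integers $1\le\Delta\le T\le N/2$ and the promise $t\le T$, output $\tilde t$ such that $|t-\tilde t|<\Delta/2$ with probability at least~$2/3$.
\medskip

Put $\lambda=\log(2N/T)$ if $d=2$, and $\lambda=1$ if $d\ge3$.

\begin{theorem}[Optimal spatial counting]\label{thm:grid}
Let $P=\sqrt{NT}/\Delta$ and $M=P\Delta^{1/d}\sqrt\lambda$. The spatial counting problem can be solved with $O(P)$ queries and $O(M)$ moves. Every algorithm for it makes $\Omega(M)$ moves, however many queries it makes.
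\end{theorem}

In particular, exact counting takes $\Theta(\sqrt{NT})$ moves if $d\ge3$, and it takes $\Theta(\sqrt{NT\log(2N/T)})$ moves in the plane. For $\Delta=T$, the bounds coincide with those known for detecting $T$ solutions~\cite{AA05,Li26}.

A single network on the whole grid would cost $T^{1/d}$ in place of $\Delta^{1/d}$, because the solutions may be clustered. We therefore cut the grid into cells, tune a network to each cell, and add their phases coherently. We begin with the flows. Put $p=\frac12+\frac1d$, and for a cube $C$ put $\tau_0(C)=T|C|/N$.

\begin{lemma}\label{lm:flow}
Let $C$ be a cube and $s\ge\max(t_C,\tau_0(C))$. There is a real antisymmetric function $f$ on the directed edges of $C$ such that $\sum_{x'}f(x,x')=F(x)-a_C$ for all $x\in C$, and $\sum f(x,x')^2=O(\lambda s^{2p})$.
\end{lemma}

\begin{proof}
We may assume $t_C>0$. If $C$ has side $\ell$, its Laplacian has eigenvalues $\sum_i4\sin^2(\pi k_i/2\ell)\ge4\max_ik_i^2/\ell^2$, for $k\in\{0,\dots,\ell-1\}^d$. The $j$th smallest nonzero eigenvalue therefore satisfies $\mu_j\ge(j/|C|)^{2/d}$. The orthonormal eigenvectors are products of cosines, with entries of modulus at most $(2^d/|C|)^{1/2}$. The coefficients of $F$ in this basis thus satisfy $F_j^2\le2^dt_C^2/|C|$ and $\sum_jF_j^2\le t_C$.

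Let $f$ be the gradient of a potential whose Laplacian is $F-a_C$. Then $\sum f^2=2\sum_{j\ge1}F_j^2/\mu_j$, and splitting at $j=|C|/t_C$ gives
\[\sum_{j\ge1}\frac{F_j^2}{\mu_j}\le
\frac{2^dt_C^2}{|C|}\sum_{j\le|C|/t_C}\Big(\frac{|C|}j\Big)^{2/d}+t_C^{1+2/d}.\]
For $d\ge3$ this is $O(t_C^{2p})$. For $d=2$ it is $O(t_C^2\ln(e|C|/t_C))$. The last expression increases with $t_C$ on $(0,|C|]$, so we may replace $t_C$ by $\min(s,|C|)\ge\tau_0(C)$.
\qed
\end{proof}

We compose phases by means of the transducers of Belovs, Jeffery and Yolcu~\cite{BJY24}, in the following form. Let $\mathcal H$, $\mathcal L_Q$ and $\mathcal L_M$ be spanned by disjoint sets of basis states of the robot. A \emph{transducer} is a product $\mathbf{MOA}$. Here $\mathbf A$ is a local unitary, $\mathbf O$ multiplies basis states of $\mathcal L_Q$ by phases that depend on the value of $F$ at their position, and $\mathbf M$ is a move that acts only on~$\mathcal L_M$. It \emph{transduces} a unit vector $\xi\in\mathcal H$ into $\xi'\in\mathcal H$ if
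\[\mathbf{MOA}\,(\xi+v_Q+v_M)=\xi'+v_Q+v_M\]
for some $v_Q\in\mathcal L_Q$ and $v_M\in\mathcal L_M$. We call $\|v_Q\|^2$ the \emph{query weight} and $\|v_M\|^2$ the \emph{move weight}.

Transducers can be run in sequence, and their weights then add. Indeed, give them disjoint spaces $\mathcal L_Q$ and $\mathcal L_M$, apply their operators $\mathbf A$ in order, and then apply all the $\mathbf O$ together and all the $\mathbf M$ together. An ordinary move $\mathbf U$ on $\mathcal H$ has move weight~1: let $\mathbf A$ swap $\mathcal H$ with a copy $\mathcal L_M$, let $\mathbf M$ be $\mathbf U$ on that copy, and take $v_M=\mathbf U\xi$. The next lemma is the implementation method of~\cite{BJY24}. We include its proof to check that it respects locality.

\begin{lemma}\label{lm:run}
Given a transducer and numbers $1\le W_Q\le W_M$, there is an algorithm with $O(W_Q)$ queries and $O(W_M)$ moves that maps $\xi$ to within $1/100$ of~$\xi'$ whenever the weights are at most $W_Q$ and~$W_M$.
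\end{lemma}

\begin{proof}
Let $D=\lceil W_M/W_Q\rceil$ and let $K$ be a multiple of~$D$. Use the workspace to provide $K$ copies of $\mathcal H$, $D$ copies of $\mathcal L_Q$ and one of~$\mathcal L_M$. Spread $\xi$ evenly over the copies of~$\mathcal H$. For $j=1,\dots,K$, apply $\mathbf A$ to copy $j$ of~$\mathcal H$, copy $j\bmod D$ of~$\mathcal L_Q$, and~$\mathcal L_M$. Then apply $\mathbf M$ and, if $D$ divides~$j$, apply $\mathbf O$ to all copies of $\mathcal L_Q$ at once. Finally, undo the spreading.

Let $v$ consist of $v_M/\sqrt K$, together with $v_Q/\sqrt K$ in each copy of~$\mathcal L_Q$. The algorithm maps $\xi+v$ exactly to $\xi'+v$. Its error on $\xi$ is thus at most $2\|v\|\le2\sqrt{3W_M/K}$, so $K=O(W_M)$ suffices. It makes $K$ moves and $2K/D$ queries.
\qed
\end{proof}

Let $\mathcal H$ include the control qubit of a Hadamard test. The terminal at $x$ is the state with position $x$, control~1 and all else zero. A \emph{pass} through a cube $C$, with parameters $\theta>0$ and $\tau\ge\tau_0(C)$, is the following transducer. Place at each $x\in C$ one wire for each edge $(x,x')$ of~$C$, of admittance~$y$, and take
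\[\eta=\theta|C|,\qquad q=\theta\sqrt{|C|\tau},\qquad y=\theta\sqrt{\lambda|C|}\;\tau^p.\]
Operator $\mathbf A$ fires all the junctions, $\mathbf O$ is as in Section~\ref{sec:junction}, and $\mathbf M$ swaps the wires $(x,x')$ and $(x',x)$.

Let the wires carry the flow of Lemma~\ref{lm:flow}, with $s=\max(t_C,\tau)$. Firing reverses this flow and, by antisymmetry, $\mathbf M$ restores it. By Lemma~\ref{lm:phase}, a pass multiplies $\ket1\ket C$ by $e^{2\imath\arctan(\theta t_C)}$ and fixes $\ket0\ket C$. By Equation~\ref{eq:norms} and $2p\le2$, its query and move weights are
\begin{equation}\label{eq:weights}
O\big(\Gamma\theta\sqrt{|C|}\,\tau^{1/2}\big)\quad\text{and}\quad
O\big(\Gamma\theta\sqrt{\lambda|C|}\,\tau^p\big),\qquad
\Gamma=\frac{1+t_C^2/\tau^2}{1+\theta^2t_C^2}.
\end{equation}
Preparing $\ket C$ from a corner of $C$ takes $O(|C|^{1/d})$ moves: choose an offset in superposition, walk there, and erase the offset using the position. Translating $\ket C$ to an adjacent cube also takes $O(|C|^{1/d})$ moves.

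A pass is cheapest when $\tau$ is comparable to $t_C+\tau_0(C)$, so we need rough counts first. Fix $\varepsilon=16^{-d}/2$.

\begin{lemma}\label{lm:rough}
Let $\tau_0=\tau_0(C)\ge2^{-d}$. There is an algorithm {\bf Rough}$(C)$ whose output $R(C)\ge\tau_0$ satisfies $\Pr[R(C)<t_C]\le\varepsilon$ and $\E\,R(C)=O(t_C+\tau_0)$. It consists of $O(R(C)/\tau_0)$ tests, each using $O(\sqrt{N/T})$ queries and $O(\sqrt{\lambda N/T}\,\tau_0^{1/d})$ moves.
\end{lemma}

\begin{proof}
For $j=0,1,\dots$, consider one pass with $\tau=2^j\tau_0$ and $\theta=1/\tau$. Then $\Gamma=1$, whatever $t_C$ is. Since $p\le1$ and $|C|^{1/d}\le\sqrt{N/T}\,\tau_0^{1/d}$, Lemma~\ref{lm:run} gives a Hadamard test of the stated cost. The real part of the phase is at least $3/5$ if $t_C\le\tau/2$, and at most~0 if $t_C\ge\tau$. With $O(j+1)$ tests we tell these cases apart with error probability at most $\varepsilon2^{-j-1}$. Output the first $\tau$ for which the first case is reported.

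The probability of stopping at some $\tau<t_C$ is at most~$\varepsilon$. Once $\tau\ge2t_C$, each further doubling has probability below $1/4$, which bounds the expectation. The number of tests up to stage $j$ is $O((j+1)^2)=O(2^j)$.
\qed
\end{proof}

We can now perform a comparison on an interval of width $w$, where $1\le w\le T$. The \emph{cells} are the largest dyadic cubes with $\tau_0(C)\le w$. Thus $\tau_0(C)>w/2^d$, and there are $m=\Theta(T/w)$ cells. For a cell~$C$, let $C=C^{(0)}\subset C^{(1)}\subset\dots\subset X$ be the dyadic cubes containing it. Cubes of equal size are visited in an order in which consecutive ones are adjacent.

\medskip\noindent $\textbf{GridCompare}(F,[t^-,t^+])$
\begin{enumerate}
\item Set $R(X)=T$. Run {\bf Rough} once on every other dyadic cube that contains a cell.
\item For each cell $C$, set $\tau_C=\max_j4^{-dj}R(C^{(j)})$.
\item Let $J=10N^2$. Form the transducer that, for each cell $C$ in turn, makes $J$ passes with $\theta=1/(2Jw)$ and $\tau=\tau_C$, and then translates to the next cell.
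\item Run it on $\frac1{\sqrt2}(\ket0+e^{-\imath\bar t/w}\ket1)\ket C$, where $C$ is the first cell. Use a constant number of such Hadamard tests to find the sign of the imaginary part of the phase, and answer ``high'' if it is positive.
\end{enumerate}

\begin{proof}[of Theorem~\ref{thm:grid}, upper bound]
Put $P_w=\sqrt{NT}/w$ and $M_w=P_ww^{1/d}\sqrt\lambda$. The cubes $j$ levels above the cells have $\tau_0=\Theta(2^{dj}w)$, and their values $R$ have expected sum $O(t+T)=O(T)$. By Lemma~\ref{lm:rough}, they cost $O(2^{-dj}P_w)$ queries and $O(2^{-(d-1)j}M_w)$ moves in expectation, travel included. Step~1 thus costs $O(P_w)$ queries and $O(M_w)$ moves in expectation. Each such cube contains $2^{dj}$ cells, so also
\[\E\sum_C\tau_C\le\sum_j4^{-dj}\,2^{dj}\,O(T)=O(T).\]

For a cell $C$, let $j_C$ be the least $j$ with $R(C^{(j)})\ge t_{C^{(j)}}$. Then $t_C/\tau_C\le4^{dj_C}$. The runs of {\bf Rough} are independent, so $\Pr[j_C\ge j]\le\varepsilon^j$ and $\E\,16^{dj_C}\le2$. For $r\in\{\frac12,p\}$, concavity gives
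\[\E\sum_C\Big(1+\frac{t_C^2}{\tau_C^2}\Big)\tau_C^r
\le\E\sum_C\big(\tau_C^r+16^{dj_C}t_C^r\big)
=O(m^{1-r}T^r)=O(Tw^{r-1}).\]
Since $J\theta=1/(2w)$ and $|C|\le Nw/T$, Equation~\ref{eq:weights} bounds the expected total weights of the passes in Step~3 by $O(P_w)$ and $O(M_w)$. The translations add move weight $O(m|C|^{1/d})=O(M_w)$.

Fix budgets equal to large constant multiples of $P_w$ and~$M_w$. Abort Step~1 if it exceeds them, and use them in Lemma~\ref{lm:run} for Step~4. By Markov's inequality, all budgets are met with probability at least $9/10$.

The accumulated phase is $\sum_C2J\arctan(t_C/2Jw)$, which is within $N^3/(12J^2)<1/1000$ of $t/w$. The test in Step~4 therefore has mean within $0.03$ of $\sin((t-\bar t)/w)$. If $w/4\le|t-\bar t|\le w/2$, this sine has the sign of $t-\bar t$ and modulus above~$0.24$. A constant number of tests makes the overall error probability at most~$1/3$.

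Start from $[0,T]$, shrink until the width is below~$\Delta$, and output the midpoint. The round that comes $i$ rounds before the last has $w\ge(4/3)^i\Delta$. Repeat its comparison $O(i+1)$ times, so that it errs with probability at most $2^{-i}/6$. Both $P_w$ and $M_w$ decrease geometrically in~$i$, so the totals are $O(P)$ and $O(M)$.
\qed
\end{proof}

For the lower bound we use Li's idea~\cite{Li26} of weighting an overlap by a potential that vanishes where the inputs differ. Li compares every input with the empty one. To gain the further factor $T/\Delta$, we run an adversary argument~\cite{Ambainis02} in many cells at once, with potentials whose gradients are confined to single cells.

\begin{proof}[of Theorem~\ref{thm:grid}, lower bound]
Defer all measurements into the workspace. Between moves, the algorithm then applies unitaries of the form $\sum_x\ket x\bra x\otimes\mathbf U_{x,F(x)}$.

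Let $\ell$ be the least power of~2 with $\ell^d\ge\Delta$. If $L<8\ell$, then $M=O(L)$. In that case the bound holds because $L/2$ moves are needed to notice $\Delta$ solutions in the far half of the grid.

Otherwise, let $\Lambda\ge8\ell$ be the least power of~2 such that $m=(L/\Lambda)^d\le T/\Delta$. Either $m>2^{-d}T/\Delta$, or $\Lambda=8\ell$ and $m\ge16^{-d}N/\Delta$. Hence $m=\Theta(T/\Delta)$ and $r=(\Lambda/\ell)^d=\Theta(N/T)$. Cut the grid into $m$ cells of side~$\Lambda$, and each cell into $r$ \emph{blocks} of side~$\ell$. The $r/2^d$ blocks in the concentric cube of side $\Lambda/2$ are called \emph{central}. To \emph{mark} a block is to set $F=1$ on a fixed set of $\Delta$ of its points.

Let $\mu$ be the distribution in which each cell, independently, is empty with probability $1/2$ and otherwise has one random central block marked. All these inputs satisfy $t\le T$. For a central block~$B$ and a point $x$ at distance $s$ from $B$ in the maximum norm, put
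\[\phi_B(x)=\min\Big(1,\frac s\ell\Big)\quad(d\ge3),\qquad
\phi_B(x)=\min\Big(1,\frac{\ln(1+s/\ell)}{\ln(1+\Lambda/4\ell)}\Big)\quad(d=2).\]
This function vanishes on $B$. It equals~1 on the outer layer of the cell of~$B$, and outside that cell. For every edge $(x,x')$,
\begin{equation}\label{eq:gradient}
\sum_B\big(\phi_B(x)-\phi_B(x')\big)^2=O\Big(\frac1{\lambda\ell^2}\Big).
\end{equation}
Indeed, for $d\ge3$ only $O(1)$ blocks contribute. For $d=2$ we have $\ln(1+\Lambda/4\ell)=\Theta(\lambda)$. For each $j\le\Lambda/\ell$, there are then $O(j+1)$ blocks at distance between $j\ell$ and $(j+1)\ell$, and each contributes $O(((j+1)\ell\lambda)^{-2})$.

Choose a uniformly random cell $C$, an input $F$ from $\mu$ conditioned on $C$ being empty, and an independent random central block $B$ of~$C$. Let $F'$ be $F$ with $B$ marked. Write $\psi_F$ for the current state on input~$F$, and $\psi_F(x)$ for its component at position~$x$. Define
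\[\Phi=\E\sum_x\phi_B(x)\,\langle\psi_F(x)|\psi_{F'}(x)\rangle.\]
Initially $\Phi=1$. Operations between moves do not change $\Phi$, since $F$ and $F'$ differ only where $\phi_B=0$. The acceptable outputs for $F$ and $F'$ are disjoint, and the final measurement commutes with multiplication by $\phi_B\in[0,1]$. At the end, therefore, $|\Phi|\le2\sqrt2/3<1$.

Consider a move $\mathbf U$, and put $\psi_F^+=\mathbf U\psi_F$. The change in $\Phi$ is $\E\,\bra{\psi_F^+}(\phi_B\mathbf U-\mathbf U\phi_B)\ket{\psi_{F'}}$. The blocks of $\mathbf U$ have norm at most~1. By Cauchy--Schwarz, the modulus of this change is at most
\[\Big(\E\sum_{(x,x')}\big(\phi_B(x)-\phi_B(x')\big)^2\|\psi_F^+(x')\|^2\Big)^{1/2}
\Big(\E\sum_{(x,x')}\|\psi_{F'}(x)\|^2\Big)^{1/2},\]
where both sums run over the directed edges inside~$C$. Given $C$, each of $F$ and $F'$ has density at most~2 with respect to~$\mu$. In either state, the expected probability that the robot is in $C$ is thus at most $2/m$. Averaging the first factor over $B$ by Equation~\ref{eq:gradient}, we find that a move changes $\Phi$ by $O(1/(m\ell\sqrt{\lambda r}))$. The number of moves is $\Omega(m\ell\sqrt{\lambda r})=\Omega(M)$.
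\qed
\end{proof}

\section{Approximate Counting with Few Gates}\label{sec:gates}

We return to the setting of~\cite{BHT98}, with $X=\{0,1\}^n$ and no promise on~$t$. A \emph{gate} is an arbitrary unitary on at most two qubits. Between runs of a circuit, a classical computer makes random choices and computes rotation angles.

The intuition is as follows. We join the points of $X$ by a tree, each level of which averages over one more group of address bits. As in~\cite{Grover02,AW17,Brianski21}, most bits are touched rarely: level $k$ is fired only once in $2^k$ steps. The phase of Lemma~\ref{lm:phase} does not depend on this schedule. We then cancel the phase predicted by our current guess, as one balances a bridge, and measure the sign of what remains.

Partition the bit positions into groups $G_1,\dots,G_h$, which may be empty. A \emph{node} of level~$k$, for $0\le k\le h$, is a subset of $X$ obtained by fixing all bits outside $G_1\cup\dots\cup G_k$. Its \emph{children} are the nodes of level $k-1$ that it contains. Define the \emph{roughness} of $F$ for this partition by
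\[\mathcal R=\sum_{k=0}^{h-1}8^k\sigma_k^2,\qquad\text{where}\quad
\sigma_k^2=\sum_{B\text{ of level }k}\frac{|B|}N\,(a_B-a)^2.\]
For an interval $[t^-,t^+]\subseteq[0,N]$ of width~$w$, put
\[b=t^+/N\qquad\text{and}\qquad c=\sqrt{t^+N}/w\;\ge\;1/\sqrt b.\]

\begin{lemma}\label{lm:bridge}
Fix a constant $\gamma>0$. There is a comparison that errs with probability at most $1/10$ whenever $t\in[t^-,t^+]$ and $\mathcal R\le\gamma b$. It uses $O(c)$ queries, $O(n+h)$ qubits and
\[O\Big(n+h+c\sum_{k=1}^h2^{-k}(|G_k|+1)\Big)\]
gates.
\end{lemma}

\begin{proof}
Let $\rho=1/(2500(6+2\gamma))$. Use the terminals and loads of Section~\ref{sec:junction}, with $C=X$, $q=\rho$ and $\eta=\rho/\sqrt b$. Give each node $B$ of level $k<h$ two wires, numbered 0 and~1, each of admittance $\rho2^{-k}|B|$. For $j=1,\dots,K$, where $K=\lfloor c/\rho\rfloor$, let $\mathbf U_j$ be the following unitary.
\begin{enumerate}
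\item For every $x$, fire the junction formed by its terminal, its load and its wire number $j\bmod2$. Apply $\mathbf O$.
\item Multiply the terminals by $e^{-2\imath\arctan(\eta\bar t/N)}$.
\item For each $k\in\{1,\dots,h\}$ such that $2^k$ divides~$j$, in increasing order, fire a junction at every node $B$ of level~$k$. It is formed by both wires of every child of $B$ and, if $k<h$, by wire number $(j/2^k)\bmod2$ of~$B$.
\end{enumerate}

Let $\ket{v_0}$ consist of $\ket{v_Q}$, together with the flow
\[f_B=2^k|B|\,(a_B-a)\]
on both wires of every node $B$ of level $k<h$. By Equation~\ref{eq:norms},
\[\|v_0\|^2\le\rho\Big(1+\frac ab\Big)+2\rho\sum_{k<h}\Big(2^{-k}+\frac{8^k\sigma_k^2}b\Big)
\le\rho\,(6+2\gamma)=\frac1{50^2}.\]

Each wire of $B$ is fired alternately by $B$ and by the parent of~$B$, starting with~$B$. Let $\ket{v_j}$ be $\ket{v_0}$ with the flow reversed on those wires that are fired an odd number of times in $\mathbf U_1,\dots,\mathbf U_j$. It has the same norm as $\ket{v_0}$. With these signs, a junction at $B$ always finds flow $f_B$ on its own wire, and flow $-f_{B'}$ on both wires of each child~$B'$. At positive levels these flows sum to zero, since $f_B=2\sum_{B'}f_{B'}$ and since $\sum_{B'}f_{B'}=0$ at the root. At level~0 we have $f_{\{x\}}=F(x)-a$. Lemmas~\ref{lm:fire} and~\ref{lm:phase} therefore give
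\[\mathbf U_j\big(\ket\Psi+\ket{v_{j-1}}\big)=e^{\imath\beta}\ket\Psi+\ket{v_j},\qquad
\beta=2\arctan\frac{\eta t}N-2\arctan\frac{\eta\bar t}N.\]
The right-hand side is within $|\beta|/50$ of $e^{\imath\beta}(\ket\Psi+\ket{v_j})$. Adding these errors, and then removing $\ket{v_0}$ and $\ket{v_K}$, we obtain
\begin{equation}\label{eq:bridge}
\big\|\mathbf U_K\cdots\mathbf U_1\ket\Psi-e^{\imath K\beta}\ket\Psi\big\|\le\frac{2+K|\beta|}{50}.
\end{equation}

On $[0,b]$, the derivative of $z\mapsto2\arctan(\eta z)$ lies between $\eta$ and $2\eta$. Moreover, $K\eta w/N=K\rho/c\in[\frac12,1]$. Hence $\beta$ has the sign of $t-\bar t$, we always have $K|\beta|\le1$, and $K|\beta|\ge1/8$ if $|t-\bar t|\ge w/4$. By Equation~\ref{eq:bridge}, the imaginary part of $\bra\Psi\mathbf U_K\cdots\mathbf U_1\ket\Psi$ is within $0.06$ of $\sin K\beta$. As $\sin(1/8)>0.12$, a constant number of Hadamard tests gives the comparison.

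It remains to count the gates. Use an address register, one qubit for the number of a wire, and $h+2$ flag qubits. Exactly one flag is set, and it indicates a terminal, a load, or a wire of a given level. The address register holds $\ket x$ for the terminal and the load of~$x$, and holds $\ket B$ for a wire of~$B$. Preparing $\ket\Psi$ takes $O(n+h)$ gates. Steps~1 and~2 take two queries and $O(1)$ gates, none of these gates acting on the address.

Now consider a level $k\ge1$. Since $\sum_{B'}\sqrt{|B'|}\,\ket{B'}=\sqrt{|B|}\,\ket B$, the vector $\ket s$ of the junction at $B$ has the form $\ket{s'}\ket B$. Here $\ket{s'}$ is a state of the wire number and of the flags of levels $k-1$ and~$k$ (only the former if $k=h$), and it does not depend on~$B$. On all ports of these junctions, the qubits in $G_1,\dots,G_{k-1}$ are in state $\ket+$. On the span of the ports, firing all junctions of level $k$ therefore amounts to applying
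\[\mathbf I-2\,\ket{s'}\bra{s'}\otimes(\ket+\bra+)^{\otimes G_k}\]
and changing the sign of the ports of these junctions. The first operation takes $O(|G_k|+1)$ gates, using clean auxiliary qubits. The second involves at most three qubits. Level $k$ is fired at most $K/2^k$ times. Controlling the circuit for the Hadamard test costs a constant factor.
\qed
\end{proof}

For a fixed partition, the roughness may be large. A random partition avoids this, and the sparser the solutions, the smaller its groups can be.

\begin{lemma}\label{lm:random}
Let $a\le b\le1$ with $b>0$, and let $h=\max(1,\lfloor\frac18\log(1/b)\rfloor)$. If each bit position is placed independently in a uniformly random group, then $\E\,\mathcal R\le2b$.
\end{lemma}

\begin{proof}
Let $\hat F(S)$ denote the Fourier coefficients of~$F$. The small-set expansion theorem~\cite[Section~9.5]{ODonnell14} states that $\sum_S\alpha^{|S|}\hat F(S)^2\le a^{2/(1+\alpha)}$ for $0\le\alpha\le1$. Now $\sigma_k^2$ is the sum of $\hat F(S)^2$ over the nonempty sets $S$ that avoid $G_1\cup\dots\cup G_k$. For $0\le k<h$, it follows that
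\[\E\,\sigma_k^2\le\sum_S(1-k/h)^{|S|}\hat F(S)^2\le a^{2/(2-k/h)}\le b^{1+k/(2h)}\le16^{-k}b.\]
Multiply by $8^k$ and sum.
\qed
\end{proof}

Let {\bf Compare} draw such a partition and run the comparison of Lemma~\ref{lm:bridge} with $\gamma=40$. If $\sum_k2^{-k}|G_k|>20n/h$, it answers arbitrarily instead. By two applications of Markov's inequality, it errs with probability at most $\frac1{20}+\frac1{20}+\frac1{10}<\frac13$.

\medskip\noindent $\textbf{FastCount}(F,P)$
\begin{enumerate}
\item $[t^-,t^+]\leftarrow[0,N]$
\item While $c=\sqrt{t^+N}/(t^+-t^-)$ is smaller than $P$:
\begin{enumerate}
\item take the majority of $O(\log(2P/c))$ runs of {\bf Compare}, enough to make the error probability at most $c/(100P)$;
\item shrink the interval accordingly.
\end{enumerate}
\item Output $\tilde t=(t^-+t^+)/2$.
\end{enumerate}

\begin{theorem}[Counting with few gates]\label{thm:main}
Let $1\le P\le3N$ and $t^*=\max(t,N/P^2)$. Algorithm {\bf FastCount}$(F,P)$ always uses $O(P)$ queries, $O(\log N)$ qubits and $O(P\log N)$ gates. With probability at least $9/10$, its output satisfies
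\[|t-\tilde t|\le\frac{\sqrt{tN}}{2P}+\frac N{2P^2}\]
and it uses only
\[O\!\left(P\,\frac{\log N}{\log(2N/t^*)}\right)\]
gates.
\end{theorem}

\begin{proof}
Each round multiplies $w$ by $3/4$, and $t^+$ by a factor between $3/4$ and~1. Thus $c$, which starts at~1, grows by a factor between $\sqrt{4/3}$ and $4/3$. In the round that comes $i$ rounds before the last,
\[(3/4)^{i+1}P\le c\le(3/4)^{i/2}P.\]
That round makes $O(i+1)$ runs. Hence there are $O(P)$ queries in all, and the error probabilities sum to less than~$0.08$.

Suppose that no round errs. At the end, $w^2\le t^+N/P^2\le(t+w)N/P^2$, so $w\le\sqrt{tN}/P+N/P^2$. This gives the stated accuracy. It also shows that the final value of $t^+$ is at most~$3t^*$.

To count gates, put $g=n/\log(2/b)$. In every round, $b\ge1/c^2>1/(9N^2)$, so $h=O(n)$ and $g=\Omega(1)$. Also $n/h=O(g)$, and $n=O(cg)$ because $c\ge1/\sqrt b$. By Lemma~\ref{lm:bridge}, a run takes $O(cg)$ gates. The quantity $\log(2/b)$ is at least~1 and grows by less than~1 per round. So $i$ rounds before the last, $g$ is at most $(i+2)g_{\rm end}$, where $g_{\rm end}$ is its final value. The total number of gates is
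\[O\Big(\sum_i(i+2)^2(3/4)^{i/2}\,Pg_{\rm end}\Big)=O(Pg_{\rm end}).\]
We always have $g_{\rm end}\le n$, and $g_{\rm end}=O(n/\log(2N/t^*))$ if no round errs.
\qed
\end{proof}

As in~\cite{BHT98}, two calls give the exact count.

\begin{corollary}\label{cor:exact}
There is an algorithm that, with probability at least $4/5$, outputs $t$ exactly after $O(\sqrt{(t+1)N})$ queries and $O(\sqrt{(t+1)N}\,\log N/\log(2N/\max(t,1)))$ gates. It uses $O(\log N)$ qubits and needs no prior knowledge of~$t$.
\end{corollary}

\begin{proof}
Call {\bf FastCount}$(F,\sqrt N)$, and put $T=\min(N,2\tilde t+3)$. If the call succeeds, then $|t-\tilde t|\le\sqrt t+1$, so $t\le T\le3t+6$. Now call {\bf FastCount}$(F,3\sqrt{TN})$. If this call also succeeds, its error is below $1/2$, and we round its output.
\qed
\end{proof}

The factor $\log N/\log(2N/t^*)$ comes from functions that vary little over subcubes. Hashing the addresses would remove it, but costs too many gates. When only communication is charged, hashing is free.

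\begin{theorem}[Distributed counting]\label{thm:comm}
Fix $\chi:\{0,1\}^2\rightarrow\{0,1\}$ and $P\ge1$. Alice holds $x\in\{0,1\}^N$, Bob holds $y\in\{0,1\}^N$, and $t=\sum_i\chi(x_i,y_i)$. With probability at least $9/10$, they can compute $\tilde t$ such that
\[|t-\tilde t|\le\frac{\sqrt{tN}}P+\frac N{P^2}.\]
They need $O(P)$ qubits of communication if they share random bits, and $O(P+\log N)$ qubits if they share nothing.
\end{theorem}

\begin{proof}
Let $m$ be the least multiple of~4 with $2^m\ge1600P^2$. Choose $H:\{0,1\}^m\rightarrow\{0,1\}^n$ with uniform and pairwise independent values, for instance a random affine map with a Toeplitz matrix. This takes $O(m+n)$ random bits, which Alice can send if they are not shared. Put $F'(z)=\chi(x_{H(z)},y_{H(z)})$, and let $a'$ be the mean of~$F'$.

Split the $m$ bit positions into groups of four. The mean of $F'$ on a node of level $k$ has expectation $a$ and variance at most $16^{-k}a$. Centering at $a'$ instead of $a$ can only decrease the mean square over the nodes, so $\E\,\sigma_k^2\le16^{-k}a$. By the inequalities of Markov and Chebyshev, with probability at least $0.98$,
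\[\mathcal R\le200a\qquad\text{and}\qquad|a'-a|\le\frac{\sqrt a}{4P}.\]
The second inequality implies $a\le2a'+1/(16P^2)$ and $\sqrt{a'}\le\sqrt a+1/(8P)$.

Run {\bf FastCount}$(F',P)$, but with this fixed partition and $\gamma=600$. As long as no round has erred, $b\ge\max(a',1/P^2)$, so $\mathcal R\le600b$ as Lemma~\ref{lm:bridge} requires. Except with probability $0.08$, we obtain an estimate $\tilde a$ of $a'$ such that
\[|\tilde a-a|\le\frac{\sqrt{a'}}{2P}+\frac1{2P^2}+\frac{\sqrt a}{4P}\le\frac{\sqrt a}P+\frac1{P^2}.\]
We output $N\tilde a$. Each run has $O(c+m)$ gates, and there are $O(\log^22P)$ runs. The total is $O(P+m\log^22P)=O(P)$ gates.

Alice executes these circuits. As in~\cite{AA05}, Bob keeps a copy of the address $z$ in the computational basis. When a gate touches an address qubit, Bob sends his copy of that qubit. Alice erases it with a controlled-not, applies the gate, copies the qubit again and returns the copy. For a query, Bob computes $y_{H(z)}$ into a qubit and sends it. Alice adds $F'(z)$ to her target qubit and returns Bob's qubit, which he erases. Each gate or query thus costs $O(1)$ qubits of communication.
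\qed
\end{proof}

\begin{corollary}\label{cor:gap}
Let $1\le\Delta\le T\le N/2$ be integers. With shared randomness, the bounded-error quantum communication complexity of distinguishing $|x\wedge y|\ge T$ from $|x\wedge y|\le T-\Delta$ is $\Theta(\sqrt{NT}/\Delta)$. With or without shared randomness, that of distinguishing Hamming distance at least $N/2+\sqrt N$ from at most $N/2-\sqrt N$ is $\Theta(\sqrt N)$.
\end{corollary}

\begin{proof}
For the first problem, take $P=3\sqrt{NT}/\Delta$ and compare $\tilde t$ with $T-\Delta/2$. The error bound of Theorem~\ref{thm:comm} is at most $4\Delta/9$ for $t\le T$, and $t$ minus this bound is increasing for $t\ge T$. For the second problem, take $P=2\sqrt N$.

The lower bounds follow from known ones by padding. Razborov~\cite{Razborov03} showed that deciding whether two $k$-bit strings intersect in at least $\ell$ places, for $1\le\ell\le k/2$, requires $\Omega(\sqrt{k\ell})$ qubits, even with prior entanglement. Take $\ell=\lfloor T/\Delta\rfloor$, $r=T-\ell\Delta$ and $k=\lfloor(N-r)/\Delta\rfloor$. Repeat each coordinate $\Delta$ times, append $r$ common ones, and fill with zeros.

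Likewise, deciding whether two $k$-bit strings have distance above $k/2$ requires $\Omega(k)$ qubits~\cite{HSZZ06}. Take an odd $k=\Theta(\sqrt N)$, repeat each coordinate $2\lceil\sqrt N\rceil$ times, and fill with equally many agreements and disagreements.
\qed
\end{proof}

The query lower bounds of~\cite{NW99,BBCMW01} show that Theorem~\ref{thm:main} and Corollary~\ref{cor:exact} are optimal in the total number of operations, queries and gates together, whenever $t^*\le N^{1-\Omega(1)}$. The saving over {\bf Count} is a factor of order $\log(2N/t^*)$, which is only a constant when $t=\Theta(N)$. Unlike Theorems~\ref{thm:grid} and~\ref{thm:comm}, our gate bound is not known to be tight in that dense case.

\end{document}
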